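\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\ssm}{s^{\mathrm{SM}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title{Rim\'anyi's incidence conjecture fails for every singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi's incidence conjecture, in the form given by Feh\'er and Patakfalvi, predicts that the Thom polynomial of a contact singularity $\eta$ has nonzero restriction to every singularity $\xi\subset\overline\eta$ with nonzero normal Euler class. We show that in each relative dimension $\ell\geq0$ this fails for \emph{every} singularity $\eta$ of positive finite codimension, starting with the fold and the cusp. For $\ell\geq1$ we construct singularities of arbitrarily large corank, with nonzero Euler class, whose Chern classes agree with those of an immersion up to any given degree. The construction combines deformations of monomial complete intersections with the Hilbert--Kamke problem on sums of powers.
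\end{abstract}

\maketitle

\section{Introduction}
Given two contact singularities $\eta$ and $\xi$, we would like to decide whether $\xi$ lies in the closure of $\eta$. Rim\'anyi \cite{Ri} proposed a cohomological test: restrict the Thom polynomial $[\eta]$ to $\xi$. The resulting \emph{incidence class} $[\eta]|_\xi$ vanishes if $\xi\not\subset\overline\eta$, and he conjectured the converse under mild conditions. One condition is clearly needed: the normal Euler class $e(\xi)=[\xi]|_\xi$ must not vanish. Feh\'er and Patakfalvi \cite[\S6]{FP} conjectured that it is also enough.

\medskip
{\bf Incidence Conjecture.} {\it If $e(\xi)\neq0$, then $\xi$ has the Incidence Property: every invariant subvariety $X$ of the jet space satisfies $[X]|_\xi\neq0\iff\xi\subset X$.}
\medskip

They proved this when the weights of the normal space of $\xi$ lie in an open half-space, which covers all singularities of types $\Sigma^1$ and $\Sigma^{2,0}$. They also verified it for $X=\overline{\Sigma^2}$ and $\xi$ of corank at most $2$. Recently Koncki and Rim\'anyi \cite{KR} showed that Thom polynomials determine the hierarchy, even for multisingularities, in Mather's range of dimensions, and used this to compute degenerations of Artin algebras.

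In this paper
\begin{itemize}
\item we show that the conjecture fails for every singularity $\eta$, in every relative dimension $\ell\geq0$;
\item we construct very degenerate singularities which characteristic classes of bounded degree cannot tell from immersions;
\item we observe that the conjecture becomes true when Thom polynomials are replaced by Segre--Schwartz--MacPherson classes.
\end{itemize}

A single counterexample is not hard to find if $\eta$ is allowed to be a special member of a continuous family of orbits. The class of such a family is constant, a mechanism already pointed out in \cite[\S6]{FP} for $e(\xi)=0$. It can also operate when $e(\xi)\neq 0$: see Example \ref{exa:cubics}, or the nets of conics near $(x^2,y^2,z^2)$, whose classes were computed in \cite{DFR}. One could still hope that the test is valid for simple singularities $\eta$, or for Morin singularities. Our main result says that there is no singularity for which it is valid.

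\medskip
{\bf Theorem \ref{main}.} {\it Let $\eta$ be a contact singularity of relative dimension $\ell\geq0$ and positive finite codimension. There is a contact singularity $\xi$ of finite codimension such that}
\[ \xi\subset\overline\eta,\qquad e(\xi)\neq0,\qquad [\eta]|_\xi=0. \]

As usual, a singularity is identified with its trivial suspensions, so the source dimension is allowed to grow. For $\ell=0$ the germs
\[ (w^2+y^5,\ y^6+uwy^4,\ u^{16})\qquad\text{and}\qquad(w^2+y^5,\ y^{11}+uwy^9,\ u^{11}) \]
serve as $\xi$ for the fold and for the cusp, respectively.

Most Thom polynomials are unknown, so the general proof cannot evaluate them. Instead we prescribe the quotient Chern classes $c_i$ of $\xi$.

\medskip
{\bf Theorem \ref{invisible}.} {\it For all $\ell\geq0$ and $m\geq1$ there is a contact singularity $\xi$ of relative dimension $\ell$, finite codimension and corank at least $m$, such that $e(\xi)\neq0$ and $c_i|_\xi=0$ for $\max(\ell,1)<i\leq m$.}
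\medskip

For $\ell\geq1$ these are the relations satisfied by an immersion. So all Thom polynomials of positive degree at most $m$ vanish on $\xi$, although a germ of large corank lies in the closure of any given singularity. For $\ell=0$ the same argument covers all $\eta$ of corank at least $2$. The equidimensional Morin singularities need a second construction.

Two demands have to be reconciled. The Chern classes are governed by power sums of the weights of $\xi$, and to prescribe them we need many freely variable weights. But the incidence class must vanish on a \emph{maximal} torus of symmetries, so the weights must be tied together by monomials in the equations, and one superfluous monomial can create a modulus and force $e(\xi)=0$. Sections \ref{sec:inc} and \ref{sec:tight} give criteria for having exactly the right number of ties. Section \ref{sec:powers} contains the arithmetic input. The two constructions are in Sections \ref{sec:immersion} and \ref{sec:morin}. The statement on Segre--Schwartz--MacPherson classes, a quick consequence of a theorem of Weber \cite{We}, is in Section \ref{sec:ssm}. We do not treat negative relative dimensions.

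\section{The incidence class of a weighted homogeneous germ}\label{sec:inc}
Let $\cO_n$ be the ring of holomorphic germs on $(\C^n,0)$, with maximal ideal $\m$. Throughout, $\ell\geq0$. A \emph{singularity} is the contact orbit of a finite germ $f:(\C^n,0)\to(\C^{n+\ell},0)$ in the jet space $J^r(n,n+\ell)$, with $r$ sufficiently large. It is determined by the local algebra $Q=\cO_n/(f)$, see \cite{Ma}. Cohomology has rational coefficients, so an incidence class is zero if and only if it is zero on a maximal compact torus $T_\xi$ of the stabilizer.

The Thom polynomial $[\eta]$ is a polynomial of degree $\codim\eta$ in the quotient Chern classes $c_1,c_2,\dots$, which depends only on $\ell$ and the local algebra (see e.g.\ \cite{FR}). Suppose that a torus fixes a germ, and has weights $a_i$ on the source and $b_j$ on the target. Then $[\eta]$ is restricted to this germ by the substitution
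\[ 1+c_1t+c_2t^2+\dotsb=\frac{\prod(1+b_jt)}{\prod(1+a_it)}. \]
For a circle the weights are numbers, which we allow to be rational. We record them in the signed measure $\nu=\sum\delta_{b_j}-\sum\delta_{a_i}$, with moments $\nu_k=\sum b_j^k-\sum a_i^k$. By Newton's identities, $c_1,\dotsc,c_m$ and $\nu_1,\dotsc,\nu_m$ determine each other. The next two lemmas are standard.

\begin{lemma}\label{adjacent}
If the local algebra $Q$ of $\eta$ has dimension $\mu+1$, then every germ of relative dimension $\ell$ and corank at least $\mu$ lies in $\overline\eta$.
\end{lemma}
\begin{proof}
In suitable coordinates the components of the germ $f$ lie in $I_0=(x_{\mu+1},\dotsc,x_n)+\m^2$. Let $I$ be the kernel of a surjection $\cO_n\to Q$ that sends $x_1,\dotsc,x_\mu$ to a basis of the maximal ideal and the other variables to $0$. Substituting $x/t$ for $x$ gives ideals $I_t$ which tend to $I_0$ as $t\to0$. So the jet of $f$ is a limit of $(n+\ell)$-tuples of elements of $I_t$. A general such tuple generates $I_t$, and therefore belongs to $\eta$.
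\end{proof}

\begin{lemma}\label{ideal}
If $\eta$ has corank at least $1$, then $[\eta]$ lies in the ideal $(c_{\ell+1},c_{\ell+2},\dots)$. If $\ell=0$ and $\eta$ has corank at least $2$, then $[\eta]$ lies in $(c_2,c_3,\dots)$.
\end{lemma}
\begin{proof}
In the first case $\overline\eta$ does not contain the linear immersion, so $[\eta]$ vanishes on $c=\prod_{j=1}^\ell(1+b_jt)$. In the second case it does not contain the linear germ of corank $1$, so $[\eta]$ vanishes on $c=(1+bt)/(1+at)$. Put $a=0$.
\end{proof}

Now let $f$ be a finite germ whose components lie in $\m^2$ and generate their ideal minimally. Suppose that it is weighted homogeneous, with nonzero weights $a_i$, $b_j$ of either sign, and let $S$ be the corresponding circle. The algebra $Q$ is graded, and for $s\in\Q$ the Jacobian matrix induces
\[ J_s:\bigoplus_iQ_{a_i+s}\longrightarrow\bigoplus_jQ_{b_j+s}. \]
The kernel consists of the derivations of $Q$ of degree $s$. The cokernel, denoted $T^1_s$, consists of the first order deformations of degree $s$.

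\begin{definition}
Such a germ is \emph{tight} if $T^1_0=0$ and $S$ is a maximal compact torus of $\Aut Q$.
\end{definition}

The second condition holds if $\dim\ker J_0=1$, since $\ker J_0$ is the Lie algebra of the centralizer of $S$.

\begin{proposition}\label{tight}
Let $f$ be tight, and let $\xi$ be the orbit of $(f,0,\dotsc,0)$, with $q\geq0$ zero components. Then $T_\xi=S\times U(1)^q$ and $e(\xi)\neq0$. The total Chern class of $\xi$ is that of $f$ multiplied by $\prod_{j=1}^q(1+\beta_jt)$, where the $\beta_j$ are the standard characters of $U(1)^q$.
\end{proposition}
\begin{proof}
Let $T\supset S\times U(1)^q$ be a torus in the stabilizer. Its image in $\Aut Q$ is $S$. The identity component $T'$ of the kernel acts trivially on $\m/\m^2$. After linearizing its action, it therefore acts trivially on the source, and the components of the germ on which it has a nontrivial character are zero. By minimality there are at most $q$ of these. So $T'$ has rank at most $q$, and $T=S\times U(1)^q$.

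Let $\m_Q$ be the maximal ideal of $Q$. The normal space of $\xi$ is
\[ \coker\Bigl(\bigoplus_i\m_Q\to\bigoplus_j\m_Q\Bigr)\oplus\m_Q^{\,q}, \]
where the map is the Jacobian of $f$. As the $a_i$ and $b_j$ are nonzero, the $S$-invariant part of the first summand is $T^1_0=0$. Each weight of the second summand involves some $\beta_j$. So no weight is zero.
\end{proof}

Before constructing tight germs we give the elementary example mentioned in the Introduction.

\begin{example}\label{exa:cubics}
Let $\xi=(x^3,y^3)$ and $\eta=(x^3+xy^2,y^3)$. The normal space of $\xi$ is spanned by monomial vectors of degree at most $2$, together with $(xy^2,0)$ and $(0,x^2y)$. No weight is zero, and the last two weights are opposite. For small $s,t$ the pencil spanned by $x^3+sxy^2$ and $y^3+tx^2y$ contains a cube only if $st=0$. It follows that near the origin $\overline\eta$ meets the normal space in the two axes $st=0$ of this plane. Their classes cancel, so $[\eta]|_\xi=0$.
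\end{example}

\section{The tightness condition}\label{sec:tight}
Fix nonzero weights $a_1,\dotsc,a_n$ and exponents $d_1,\dotsc,d_n\geq2$, and let $e_j$ be the standard basis of $\C^n$. A monomial $x^\alpha$ is \emph{reduced} if $\alpha_i<d_i$ for all $i$. A \emph{tie} is a vector $x^\alpha e_j$, where $x^\alpha$ is reduced, has weight $d_ja_j$, and $\alpha_j\leq d_j-2$.

\begin{lemma}\label{ties}
Suppose that
\begin{enumerate}[(i)]
\item $1$ is the only reduced monomial of weight $0$;
\item there are exactly $n-1$ ties, they have degree at least $2$, and the corresponding vectors $\alpha-d_je_j$ are linearly independent.
\end{enumerate}
Let $g$ be a linear combination of all the ties with nonzero coefficients. Then $f=(x_1^{d_1},\dotsc,x_n^{d_n})+g$ is tight, $\dim\ker J_0=1$, and the reduced monomials form a basis of $Q$.
\end{lemma}
\begin{proof}
Put $f^t=(x_1^{d_1},\dotsc,x_n^{d_n})+tg$. By (ii), for $t\neq0$ a diagonal rescaling of source and target carries $f^t$ to $f$. The complete intersection $\cO_{n+1}/(f^t)$ is free over $\C\{t\}$, with the reduced monomials as a basis. For small $t$ the zeros of $f^t$ in a small ball form a finite $S$-invariant set, so the origin is the only zero. Thus the reduced monomials are a basis of the local algebra of $f^t$, and the maps $J_0^t$ form a continuous family of matrices.

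For $t=0$ the ties are a basis of the cokernel, and by (i) the derivations $x_i\partial_i$ are a basis of the kernel. So the index of $J^t_0$ is $1$, and for small $t$ its image and the ties together span its target. If $g=\sum c_{j,\alpha}x^\alpha e_j$, then modulo $(f^t)$
\[ J_0^t\Bigl(\sum\lambda_ix_i\partial_i\Bigr)=t\sum c_{j,\alpha}\langle\lambda,\alpha-d_je_j\rangle\,x^\alpha e_j. \]
By (ii), for $t\neq0$ the image contains every tie. Hence $J_0^t$ is onto and has a one-dimensional kernel.
\end{proof}

The second criterion adds a variable of negative weight.

\begin{lemma}\label{twist}
Let $f:(\C^n,0)\to(\C^n,0)$ be tight, with positive weights. Let $M>0$ and $d\geq2$. Suppose that $T^1_M$ is one-dimensional, spanned by $\vartheta$, and that $T^1_{iM}=0$ for $2\leq i<d$. Then $(f+u\vartheta,u^d)$ is tight, where $u$ has weight $-M$.
\end{lemma}
\begin{proof}
The algebras of the germs $(f+tu\vartheta,u^d)$ are free over $\C[u]/(u^d)$ with a common basis, and they are isomorphic for $t\neq0$. For $t=0$ the cokernel of $J_0$ is $\bigoplus_{i<d}u^iT^1_{iM}=\C u\vartheta$; the last component contributes nothing, as no element has weight $-dM$. Since $J_0^t(u\partial_u)=tu\vartheta$, the map $J_0^t$ is onto for small $t\neq0$, as above.

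Let $\tilde Q$ be the algebra for $t=1$, and suppose that a torus $T\supset S$ of rank at least $2$ acts faithfully on it. The ideal $(u)$ is generated by the elements of negative weight, so $T$ acts on $\tilde Q/(u)=Q$. As $f$ is tight, some circle $S'\subset T$ acts trivially on $Q$. It acts on $(u)/(u^2)\cong Q$ by a character $\chi$, and on $(u^i)/(u^{i+1})$ by $\chi^i$. By faithfulness $\chi$ is nontrivial, so $\tilde Q^{S'}\to Q$ is an isomorphism. This splits the first order deformation $\tilde Q/(u^2)$ of $Q$, contradicting $\vartheta\neq0$.
\end{proof}

\begin{example}[The fold and the cusp]\label{exa:fold}
Let $D\geq6$ and $f=(w^2+y^5,y^D)$, where $y$ and $w$ have weights $2$ and $5$. The nonzero pieces of $Q$ are one-dimensional and have degrees
\[ 0,2,\dotsc,2D-2\qquad\text{and}\qquad5,7,\dotsc,2D+3. \]
The map $J_s:Q_{2+s}\oplus Q_{5+s}\to Q_{10+s}\oplus Q_{2D+s}$ has columns $(5y^4,Dy^{D-1})$ and $(2w,0)$. For integers $s\geq0$ the second column maps onto $Q_{10+s}$, and $Q_{2D+s}=0$ unless $s=1$ or $3$. For $s=3$ the first column covers $Q_{2D+3}$. For $s=1$ it does not cover $Q_{2D+1}$, because $Q_3=0$. Hence $f$ is tight, $T^1_1$ is spanned by $(0,wy^{D-2})$, and $T^1_s=0$ for $s\geq2$. By Lemma \ref{twist},
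\[ \xi=(w^2+y^5,\ y^D+uwy^{D-2},\ u^d) \]
is tight for every $d\geq2$. The source weights are $2,5,-1$ and the target weights are $10,2D,-d$, so
\[ \nu_1=2D+4-d,\qquad\nu_2=4D^2+d^2+70. \]
The Thom polynomials of the fold and the cusp are $[A_1]=c_1=\nu_1$ and $[A_2]=c_1^2+c_2=(3\nu_1^2-\nu_2)/2$. The first vanishes for $(D,d)=(6,16)$. The second vanishes for $(D,d)=(11,11)$, where $\nu_1=15$ and $\nu_2=675$. By Lemma \ref{adjacent}, $\xi$ lies in the closures of $A_1$ and $A_2$.
\end{example}

Weights of both signs are unavoidable for the fold with $\ell=0$, because $\nu_1$ is the weight of the Jacobian determinant.

\section{Sums of powers}\label{sec:powers}
Fix $m\geq1$ and $\omega\in\{0,\frac12\}$. We regard a sequence $R=(R_0,\dotsc,R_m)$ as the linear functional $t^k\mapsto R_k$ on polynomials of degree at most $m$. We call $R$ \emph{integral} if its values on $\binom{t-\omega}{k}$, $1\leq k\leq m$, lie in $\Z$, and \emph{integral at $p$} if they lie in $\Z_p$. For example, the moments of an integer combination of measures $\delta_z$ with $z\in\omega+\Z_p$ are integral at $p$.

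The following is a localized form of the classical solution of the Hilbert--Kamke problem; see \cite{Wo} for the history. We include the standard circle method argument, since we need the solutions to lie in a small box.

\begin{proposition}\label{HK}
There is $n_0=n_0(m)$ with the following property. Let $n\geq n_0$, let $\theta\in\R^n$ have distinct coordinates, and let $U$ be a neighbourhood of $\theta$. Let $R=R(P)$ be integral, with $R_0=n$ and $R_k/P^k\to\sum_j\theta_j^k$ as $P\to\infty$. Then for large $P$ there are $a_1,\dotsc,a_n\in\omega+\Z$ with $a/P\in U$ and $\sum_ja_j^k=R_k$ for $1\leq k\leq m$.
\end{proposition}
\begin{proof}
With $x_j=a_j-\omega$ the system becomes $\sum_j\binom{x_j}k=N_k$, where $N_k\in\Z$ and $N_k/P^k\to\tau_k=\sum_j\theta_j^k/k!$. Choose a compact box $\prod I_j$ in the interior of $U$, with $\theta$ in its interior. Write $\mathbf e(z)=\exp(2\pi iz)$ and
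\[ S_j(\alpha)=\sum_{x\in PI_j\cap\Z}\mathbf e\Bigl(\sum_k\alpha_k\binom xk\Bigr),\qquad\alpha\in(\R/\Z)^m. \]
The number of solutions with $x_j\in PI_j$ is $\int\prod_jS_j(\alpha)\,\mathbf e(-\alpha\cdot N)\,d\alpha$.

Let $\mathfrak M(H)$ be the set of all $\alpha=r+\beta$, where $r\in(\Q/\Z)^m$ has order at most $H$ and $|\beta_k|\leq HP^{-k}$. Its measure is $O(H^{2m+1}P^{-\Delta})$, with $\Delta=m(m+1)/2$. Weyl's estimate, in the form \cite[Proposition 4.3]{GT}, gives $\rho=\rho(m)>0$ such that $S_j=O(H^{-\rho}P)$ outside $\mathfrak M(H)$, for all $H\geq1$. Suppose that $n\rho>2m+2$. Summing over dyadic values of $H$, we see that the complement of $\mathfrak M(H)$ contributes $O(H^{-1}P^{n-\Delta})$.

For fixed $H$, Riemann sums give $S_j(r+\beta)=P\,s(r)v_j(\gamma)+o(P)$ on $\mathfrak M(H)$. Here $\gamma_k=\beta_kP^k$, the number $s(r)$ is the mean of the periodic function $\mathbf e(\sum r_k\binom xk)$, and $v_j(\gamma)=\int_{I_j}\mathbf e(\sum\gamma_kt^k/k!)\,dt$. Letting $P\to\infty$ in Weyl's estimate gives $s(r)=O(\operatorname{ord}(r)^{-\rho})$ and $v_j(\gamma)=O(|\gamma|^{-\rho})$. So the number of solutions is $(\mathfrak S\mathfrak J+o(1))P^{n-\Delta}$, where
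\[ \mathfrak S=\sum_rs(r)^n\,\mathbf e(-r\cdot N),\qquad\mathfrak J=\int_{\R^m}\prod_jv_j(\gamma)\,\mathbf e(-\gamma\cdot\tau)\,d\gamma \]
converge absolutely.

By Fourier inversion, $\mathfrak J$ is the value at $\tau$ of the continuous density of the image of Lebesgue measure on the box under $t\mapsto(\sum_jt_j^k/k!)_k$. This map is a submersion at $\theta$, so $\mathfrak J>0$. If $r\neq0$ and $k$ is the first index with $r_k\neq0$, the phases at $x=0$ and $x=k$ differ, so $|s(r)|<1$. By dominated convergence $\sum_{r\neq0}|s(r)|^n<\frac12$ for $n\geq n_0(m)$. Then $\mathfrak S\geq\frac12$ for all $N$.
\end{proof}

\begin{remark}\label{CRT}
Suppose that $R$ depends polynomially, with rational coefficients, on some integer parameters. Suppose also that for each prime $p$ it is integral at $p$ for some values of the parameters in $\Z_p$. Then it is integral on a whole residue class of parameters. Indeed only finitely many primes occur in denominators, integrality at $p$ is an open condition, and the Chinese remainder theorem applies.
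\end{remark}

\section{Singularities with the Chern classes of an immersion}\label{sec:immersion}
\begin{theorem}\label{invisible}
For all $\ell\geq0$ and $m\geq1$ there is a contact singularity $\xi$ of relative dimension $\ell$, finite codimension and corank at least $m$, such that $e(\xi)\neq0$ and $c_i|_\xi=0$ for $\max(\ell,1)<i\leq m$.
\end{theorem}

The idea is that the measure of $(x_1^2,\dotsc,x_n^2)$ telescopes when $a_{j+1}=2a_j$. We perturb these equalities slightly and express the errors by monomials in a few variables of small weight. The errors must be allowed to have both signs, so one of these variables has negative weight.

\subsection{The germs}
Take $D\in\Z$ and $M,W,a_1,\dotsc,a_n\in\frac12+\Z$, and put
\begin{equation}\label{eps}
\eps_0=D-a_1,\qquad\eps_j=2a_j-a_{j+1}\quad(1\leq j<n).
\end{equation}
We assume that
\begin{equation}\label{range}
|\eps_j|<M\leq W-2,\qquad W/D\text{ is positive and small in terms of }n.
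\end{equation}
Give the variables $y,w,u,x_j,v$ the weights $1,W,-M,a_j,\frac16$. Let $f$ be the germ in $y,w,u,x_1,\dotsc,x_n$ with the $n+3$ components
\begin{align*}
f_0&=y^D+uwy^{D-W+M}+ux_1y^{M+\eps_0},\\
f_j&=x_j^2+ux_{j+1}y^{M+\eps_j}\qquad(1\leq j<n),\\
f_n&=x_n^2,\qquad f_w=w^2+y^{2W},\qquad f_u=u^2.
\end{align*}
Put $f_v=v^3+uy^{M+1/2}$ and $f'=(f,f_v,uv)$. The relative dimensions of $f$ and $f'$ are $0$ and $1$.

\begin{proposition}\label{chain}
The germs $f$ and $f'$ are tight.
\end{proposition}
\begin{proof}
We apply Lemma \ref{ties} to $(y^D,w^2,u^2,x_1^2,\dotsc,x_n^2)$. The reduced monomials in $y,w,u$ are, with $0\leq i<D$,
\[ y^i,\ uwy^i\quad(\text{weights in }\Z),\qquad uy^i,\ wy^i\quad(\text{weights in }\tfrac12+\Z). \]
Their weights lie in $[-M,D+W)$. Each number in $\frac12+\Z$ between $-M$ and $M$ is the weight of exactly one of them, of the form $uy^i$.

For a square-free monomial $x^\gamma$ put $q=\sum\gamma_j2^{j-1}$. Since $a_j=2^{j-1}D+O(W)$, a reduced monomial with $x$-part $x^\gamma$ has weight between $qD-O(W)$ and $(q+1)D+O(W)$. The constants depend only on $n$. We can now list the ties.
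\begin{itemize}
\item For the weights $0$, $2W$ and $-2M$ we must have $q=0$. The only monomial of weight $0$ is $1$, the only one of weight $2W$ that does not contain $w$ is $y^{2W}$, and there is none of weight $-2M$.
\item For the weight $D$ we have $q=0$ or $1$. This gives $uwy^{D-W+M}$ and $ux_1y^{M+\eps_0}$. Both exponents of $y$ are at most $D-2$.
\item For the weight $2a_j$ we have $q=2^j-1$ or $2^j$. In the first case the monomial contains $x_j$ and gives no tie. In the second case $j<n$ and the monomial is $ux_{j+1}y^{M+\eps_j}$.
\end{itemize}
So the ties are exactly the $n+2$ extra monomials of $f$. They are independent, since they determine successively the weights of $w,u,x_1,\dotsc,x_n$ from the weight of $y$. Hence $f$ is tight.

Reduced monomials containing $v$ or $v^2$ have weights outside $\frac12\Z$. So adding $v^3$ creates the single new tie $uy^{M+1/2}$, and Lemma \ref{ties} applies to $(f,f_v)$. Let $I$ be its ideal and $Q''$ its algebra. We have
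\begin{equation}\label{uv3}
uv^3=uf_v-y^{M+1/2}f_u\in\m I.
\end{equation}
Hence the ideal $(uv)$ of $Q''$ is zero in all degrees in $\frac12\Z$. The pieces of $Q''$ of degrees $\frac16$ and $\frac16-M$ are spanned by $v$ and $uv$. Thus passing to $Q''/(uv)$ leaves the source and target of $J_0$ unchanged, and the new component adds the zero space to the target. So $J_0$ is still onto, with a one-dimensional kernel.

Finally, the components of $f'$ are minimal generators. We have $uv\notin I$. In a homogeneous relation of weight in $\frac12\Z$ the coefficient of $uv$ is divisible by $v^2$. By \eqref{uv3}, such a relation cannot involve a generator of the complete intersection $I$ with a unit coefficient.
\end{proof}

\subsection{The weights}
\begin{proof}[Proof of Theorem \ref{invisible}]
It is enough to find, for $\ell=0$ and $\ell=1$, a tight germ of corank at least $m$ with $\nu_k=L^k$ for $1\leq k\leq m$ and some number $L$. Indeed its Chern class is then $1+Lt$ modulo $t^{m+1}$. For $\ell>1$ we add $\ell-1$ zero components to the second germ and use Proposition \ref{tight}.

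We use $f$ for $\ell=0$ and $f'$ for $\ell=1$. With $R_k=\sum_ja_j^k$ the equations $\nu_k=L^k$ read
\begin{multline}\label{moments}
(2^k-1)\bigl(R_k+W^k+(-M)^k\bigr)\\
=L^k-D^k+1-\ell\bigl(2^{-k}-6^{-k}+(\tfrac16-M)^k\bigr).
\end{multline}
We regard \eqref{moments}, together with $R_0=n$, as the definition of $R$ in terms of the integer parameters $n,D,L,M-\frac12,W-\frac12$. Take $\omega=\frac12$. For each prime the table gives $p$-adic parameters for which $R$ is integral at $p$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc|l}
&n&D&L&M=W&R\text{ consists of the moments of}\\\hline
\ell=0,\text{ any }p&-2&1&0&\frac12&-\delta_{1/2}-\delta_{-1/2}\\
\ell=1,\ p\text{ odd}&0&1&\frac12&0&0\\
\ell=1,\ p=2&-2&\frac13&-\frac13&\frac12&-\delta_{1/6}-\delta_{-1/2}
\end{array}
\]
By Remark \ref{CRT}, $R$ is integral on a residue class of parameters. Fix $n\geq\max(m,n_0(m))$ in its class.

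Let $h>0$ be small and $h'=(1+\ell)h+h^2$. Choose the other parameters in their classes so that, as $P\to\infty$,
\[ D/P\to1,\qquad L/P\to2^n,\qquad M/P\to h,\qquad W/P\to h'. \]
Then
\[ \frac{R_k}{P^k}\to\frac{2^{nk}-1-\ell(-h)^k}{2^k-1}-h'^k-(-h)^k=\sum_{j=1}^n2^{(j-1)k}+O(h^2). \]
For $k=1$ the terms linear in $h$ cancel by the choice of $h'$. The map $\theta\mapsto(\sum_j\theta_j^k)_{k\leq m}$ is a submersion at $(1,2,\dotsc,2^{n-1})$. So these limits are the power sums of a point with $\theta_j=2^{j-1}+O(h^2)$. Fix $h$ so small that $h'$ is as small as \eqref{range} requires, that the $\theta_j$ are distinct, and that
\[ |1-\theta_1|<h,\qquad|2\theta_j-\theta_{j+1}|<h. \]
For large $P$, Proposition \ref{HK} gives $a_j\in\frac12+\Z$ with power sums $R_k$ and with $a/P$ as close to $\theta$ as we wish. Then \eqref{range} holds, and the germ is tight by Proposition \ref{chain}. Its corank is at least $n+3$.
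\end{proof}

\section{Morin singularities in equal dimensions}\label{sec:morin}
\begin{theorem}\label{morin}
For every $k\geq1$ there is a tight germ of relative dimension $0$ and corank at least $k$ on which $[A_k]$ vanishes.
\end{theorem}

By Example \ref{exa:fold} we may assume that $k\geq3$. We write $F(\nu)$ for $[A_k]$, viewed as a weighted homogeneous polynomial in the moments $\nu_1,\dotsc,\nu_k$. Restricting to $J^r(1,1)$, where $\overline{A_k}$ is a linear subspace, gives
\begin{equation}\label{corank1}
F(\delta_b-\delta_a)=\prod_{i=1}^k(b-ia).
\end{equation}
As $b\to a$ this has a simple zero, while all the moments are $O(b-a)$. So \emph{the coefficient of $\nu_k$ in $F$ is nonzero}. We need one more property of $F$, which is proved in Section \ref{sec:calc}.

\begin{lemma}\label{root}
For $k\geq3$ the polynomial $\Phi(\lambda)=F(\delta_1+\delta_{-\lambda})$ has a simple real root $\lambda_0>2$.
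\end{lemma}

We will construct tight germs whose measures, after scaling, are close to $\delta_1+\delta_{-\lambda_0}$.

\subsection{The germs}
Put $K=2^n$. Fix $0<\tau_0<\tau_1<1$ with $(\tau_1-\tau_0)\lambda_0>2$, and let
\[ \mathcal M=\Bigl\{\frac12-\frac\tau{4K}:\tau_0\leq\tau\leq\tau_1\Bigr\}. \]
For large $n$, every $\mu\in\mathcal M$ satisfies
\begin{equation}\label{safe}
\tfrac14<\mu<\tfrac12,\quad i\mu\notin\tfrac12\Z\ \ (1\leq i\leq2K+2),\quad(2K+3)\mu>K+\tfrac12.
\end{equation}

\begin{proposition}\label{chain2}
Fix such an $n$. Let $D$ be a large odd integer, and let $a_1,\dotsc,a_n$ be integers for which the numbers $\eps_j$ of \eqref{eps} are positive and the ratios $\eps_j/D$ are sufficiently small. Let $M\in\frac12+\Z$ with $M/D\in\mathcal M$. Then for every $d\geq2$ there is a tight germ in $n+3$ variables, of relative dimension $0$, with
\begin{equation}\label{nu}
\nu=2\delta_D-\delta_1-\delta_{D/2}+\delta_{-dM}-\delta_{-M}+\sum_{j=1}^n(\delta_{2a_j}-\delta_{a_j}).
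\end{equation}
\end{proposition}
\begin{proof}
Give $y,w,x_j$ the weights $1,D/2,a_j$, and let $f$ have the components
\begin{gather*}
f_0=y^D-x_1y^{\eps_0},\qquad f_w=w^2-x_1y^{\eps_0},\\
f_j=x_j^2-x_{j+1}y^{\eps_j}\quad(1\leq j<n),\qquad f_n=x_n^2.
\end{gather*}
The target weights are integers, so no tie contains $w$. As in Proposition \ref{chain}, the weight of $x^\gamma$ is close to $qD$, and the ties are exactly the $n+1$ extra monomials displayed. They are independent, so $f$ is tight by Lemma \ref{ties}. By Lemma \ref{twist} it remains to show that $\dim T^1_M=1$ and $T^1_{iM}=0$ for $i\geq2$.

The top degree of $Q$ is close to $(K+\frac12)D$, and all target weights are at least $D$. So \eqref{safe} gives $T^1_{iM}=0$ for $i\geq2K+3$.

Let $s=iM$ with $1\leq i\leq2K+2$, and put $L=2a_n$. The substitution $x_j=y^{a_j}$ defines a surjection
\[ Q\longrightarrow B=\C[y,w]/(y^L,\ w^2-y^D). \]
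The nonzero pieces of $B$ are one-dimensional, of degrees $r$ and $r+D/2$ with $r\in\{0,\dotsc,L-1\}$. Consider a degree whose ratio to $D$ is bounded away from $\frac12\Z$. In such a degree there is exactly one reduced monomial $w^\beta x^\gamma y^j$ if $B$ is nonzero there, and none otherwise: the degree determines $\beta$, then $q$, then $j$. So $Q\to B$ is an isomorphism in these degrees. By \eqref{safe} they include all degrees in the source and target of $J_s$, and we can compute $J_s$ in $B$.

Call a row or column of $J_s$ \emph{present} if the corresponding piece of $B$ is nonzero. For $0\leq j<n$, the row $f_j$ is present if and only if the column $x_{j+1}$ is, and then the entry $-y^{\eps_j}$ is an isomorphism. If the row $f_w$ is present, then so is the column $w$, whose only entry $2w$ is an isomorphism. These rows and columns form an invertible triangular matrix.

The remaining row $f_n$ is present only if $s\in\frac12+\Z$ and $s<D/2$, that is, only for $s=M$. So $T^1_{iM}=0$ for $i\geq2$. For $s=M$ all $n+2$ rows are present. The column $y$ is not, since $1+M$ is not an integer and is less than $D/2$. So $J_M$ has rank exactly $n+1$, and $\dim T^1_M=1$.
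\end{proof}

\subsection{The weights}
\begin{proof}[Proof of Theorem \ref{morin}]
{\bf Step 1: a real solution.} For $\theta\in\R^n$ and $\mu\in\mathcal M$ put
\[ \nu(\theta,\mu)=2\delta_1-\delta_{1/2}+\delta_{-d\mu}-\delta_{-\mu}+\sum_j(\delta_{2\theta_j}-\delta_{\theta_j}). \]
This is the limit of \eqref{nu} after scaling by $1/D$, up to a mass at $0$, which does not affect the moments. At $\theta^0=(1,2,\dotsc,2^{n-1})$ the sum telescopes, and
\[ K^{-k}F(\nu(\theta^0,\mu))=\Psi(d\mu/K,\,1/K,\,\mu), \]
where
\[ \Psi(\lambda,h,\mu)=F(\delta_1+\delta_{-\lambda}+\delta_h-\delta_{h/2}-\delta_{-h\mu}). \]
We have $\Psi(\lambda,0,\mu)=\Phi(\lambda)$. By Lemma \ref{root}, near $(\lambda_0,0,\frac12)$ the function $\Psi$ is a nonvanishing function times $\lambda-\lambda_0-hg(h,\mu)$, with $g$ analytic.

Put $C=2K\lambda_0+2g(0,\frac12)$, and let $d$ be an odd integer within distance $1$ of $C+\lambda_0(\tau_0+\tau_1)/2$. For $\mu=\frac12-\frac\tau{4K}$ we get
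\[ d\mu-K\lambda_0-g(1/K,\mu)=\tfrac12(d-C-\tau\lambda_0)+O(1/K). \]
Since $(\tau_1-\tau_0)\lambda_0>2$, for large $n$ this has opposite signs at $\tau=\tau_0$ and $\tau=\tau_1$. Fix such an $n\geq\max(k,n_0(k))$ and the corresponding $d$.

Then $F(\nu(\theta^0,\mu))$ has opposite signs at the endpoints of $\mathcal M$, and this persists for $\theta$ near $\theta^0$. Choose such a $\theta$, with distinct coordinates, for which $1-\theta_1$ and all $2\theta_j-\theta_{j+1}$ are positive and small enough for Proposition \ref{chain2}. There is an interior point $\mu$ of $\mathcal M$ with $F(\nu(\theta,\mu))=0$.

{\bf Step 2: congruences.} In terms of $R_i=\sum_ja_j^i$, the moments of \eqref{nu} are
\[ \nu_i=2D^i-1-(D/2)^i+(d^i-1)(-M)^i+(2^i-1)R_i. \]
The coefficient of $\nu_k$ in $F$ is nonzero. So the equation $F(\nu)=0$ defines $R_k$ as a polynomial, with rational coefficients, in the integer parameters $\frac{D-1}2,\ M-\frac12,\ R_1,\dotsc,R_{k-1}$. We take $m=k$ and $\omega=0$, so that $R_0$ plays no role in integrality.

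For odd $p$ take $D=1$, $M=0$ and $R=0$. For $p=2$ take $D=d$, $M=-\frac12$, and let $R$ consist of the moments of the $2$-adically convergent sum
\[ 2\sum_{j\geq0}(\delta_{2^jd}-\delta_{2^j}), \]
so that $(2^i-1)R_i=2-2d^i$. In both cases $R$ is integral at $p$ and $\nu_i=1-2^{-i}$. These are the moments of $\delta_1-\delta_{1/2}$, so $F(\nu)=0$ by \eqref{corank1}. By Remark \ref{CRT}, $R$ is integral on a residue class of parameters.

{\bf Step 3: an integer solution.} Choose parameters in this class with $D/P\to1$, $M/P\to\mu$, and $R_i/P^i\to\sum_j\theta_j^i$ for $i<k$. By Step 1 and the homogeneity of $F$, the last limit also holds for $i=k$. For large $P$, Proposition \ref{HK} gives integers $a_j$ with these power sums and with $a/P$ close to $\theta$. Proposition \ref{chain2} then gives a tight germ of corank $n+3$ with $F(\nu)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
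Let $\eta$ be a contact singularity of relative dimension $\ell\geq0$ and positive finite codimension. There is a contact singularity $\xi$ of finite codimension such that $\xi\subset\overline\eta$, $e(\xi)\neq0$ and $[\eta]|_\xi=0$.
\end{theorem}
\begin{proof}
Suppose that $\ell\geq1$, or that $\eta$ has corank at least $2$. Take $\xi$ from Theorem \ref{invisible}, with $m$ at least the codimension of $\eta$ and at least the dimension of its local algebra. Then $\xi\subset\overline\eta$ by Lemma \ref{adjacent}, and $[\eta]|_\xi=0$ by Lemma \ref{ideal}. Otherwise $\ell=0$ and $\eta=A_k$ for some $k\geq1$. In this case use Theorem \ref{morin}, Proposition \ref{tight} and Lemma \ref{adjacent}.
\end{proof}

\subsection{Calculation for Lemma \ref{root}}\label{sec:calc}
We use localization on the punctual Hilbert scheme, as in \cite{FR}. Let $Z$ be the variety of ideals of colength $k+1$ in $\cO_2$. The curvilinear ideals are dense in $Z$ by \cite{Br}. So the vector bundle over $Z$ formed by the jets in $I\oplus I$ maps birationally onto $\overline{A_k}\subset J^r(2,2)$, and $[A_k]$ is the equivariant integral over $Z$ of the Euler class of $(\m/I)\otimes\C^2$.

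Let $t_1,t_2$ be the source weights and $b_1,b_2$ the target weights. Haiman's Koszul resolution of $\cO_Z$ \cite[Proposition 2.4]{Ha} shows that the class of $Z$ in the Hilbert scheme of the plane restricts, at the monomial ideal with Young diagram $Y$, to
\[ (k+1)\,t_1t_2\prod_{(i,j)\in Y,\ (i,j)\neq(0,0)}(it_1+jt_2). \]
Put $t_1=-t_2=t$. The product vanishes if $Y$ contains the box $(1,1)$, so only hooks contribute. The tangent Euler class at $Y$ is $(-t^2)^{k+1}$ times the square of the product of the hook lengths. For the hook with contents $-j,\dotsc,k-j$ this product is $(k+1)\,j!\,(k-j)!$. Localization gives
\[ b_1b_2\,[A_k]=\frac1{(k+1)!\,t^k}\sum_{j=0}^k(-1)^{k-j}\binom kj\prod_{c=-j}^{k-j}(b_1-ct)(b_2-ct). \]
The sum is the $k$-th difference, with step $t$, of $\prod_{i=0}^k(b_1+x-it)(b_2+x-it)$ at $x=0$. Letting $t\to0$ we obtain
\begin{equation}\label{rodrigues}
b_1b_2\,F(\delta_{b_1}+\delta_{b_2})=\frac1{(k+1)!}\,\frac{d^k}{dx^k}\Bigl((b_1+x)^{k+1}(b_2+x)^{k+1}\Bigr)\Big|_{x=0}.
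\end{equation}
Thus $\Phi$ is a Narayana polynomial:
\[ \Phi(\lambda)=\sum_{j=0}^k\frac1{k+1}\binom{k+1}j\binom{k+1}{j+1}(-\lambda)^j. \]
For $b_1=s+1$ and $b_2=s-1$, the right side of \eqref{rodrigues} is a multiple of the $k$-th derivative of $(s^2-1)^{k+1}$. By Rolle's theorem it has $k$ distinct zeros in $(-1,1)$. So $\Phi$ has $k$ distinct positive roots $\lambda=(1-s)/(1+s)$, all of them simple. Their sum is $\binom{k+1}2$, so the largest exceeds $(k+1)/2\geq2$. This proves Lemma \ref{root}.\qed

\section{The Incidence Property for higher Thom polynomials}\label{sec:ssm}
The equivariant Segre--Schwartz--MacPherson class $\ssm(X)$ is a power series whose lowest term is $[X]$. For contact singularities it is again a series in the quotient Chern classes, see \cite{Oh}. With this class the condition of Feh\'er and Patakfalvi is exactly the right one.

\begin{proposition}\label{ssm}
An orbit $\xi$ of an algebraic representation has $e(\xi)\neq0$ if and only if every invariant subvariety $X$ satisfies
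\[ \ssm(X)|_\xi\neq0\iff\xi\subset X. \]
\end{proposition}
\begin{proof}
Let $N$ be a $T_\xi$-invariant affine normal slice at $x\in\xi$. Near $x$ it is transversal to all orbits, and $\ssm$ commutes with transversal pull-back \cite{Oh}. So $c(N)\,\ssm(X)|_\xi$ is the equivariant Chern--Schwartz--MacPherson class of $X\cap N$, restricted to $x$. It is zero if $x\notin X$.

If $e(\xi)\neq0$, then $x$ is an isolated fixed point of $N$. Weber's theorem \cite[Theorem 1]{We} says that for $x\in X$ the component of this class of degree $\dim N$ is the product of the weights of $N$. This is $e(\xi)$, so the class is nonzero. Conversely, for $X=\overline\xi$ the whole class equals $e(\xi)$.
\end{proof}

\begin{remark}
The proof detects the adjacency $\xi\subset\overline\eta$ in degree at most $\codim\xi$. For $\ell\geq1$ no bound depending only on $\eta$ is possible. Indeed, the proof of Lemma \ref{ideal} applies to every homogeneous component of $\ssm(\overline\eta)$, for any $\eta$ of positive codimension. So all components of degree at most $m$ vanish on the singularity of Theorem \ref{invisible}.
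\end{remark}

\end{document}
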